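\documentclass{elsarticle}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}

\begin{document}

\title{Extremal Triple Systems of Girth Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a triple system of girth at least five has at most $\binom{q+1}{3}$ triples if it has $q^2$ vertices and $q$ is odd, or $q^2-1$ vertices and $q$ is even. The triangles of a polarity graph attain this bound, so for every prime power $q$ we obtain an exact Tur\'an number for triple systems of girth five, and an exact value for the greatest number of triangles in a $C_4$-free graph.
\end{abstract}

\maketitle

A \emph{triple system} is a family of 3-element subsets, called triples, of a finite set of vertices. A \emph{cycle} of length $k\geq 2$, in the sense of Berge, consists of distinct vertices $v_1,\dots,v_k$ and distinct triples $t_1,\dots,t_k$ such that $t_i$ contains $v_i$ and $v_{i+1}$, with indices taken modulo $k$. A system has \emph{girth at least five} if it has no cycle of length 2, 3 or 4. We write $T(n)$ for the greatest number of triples in such a system on $n$ vertices, and call a system attaining this number \emph{extremal}.

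Finding $T(n)$ is one of the basic degenerate Tur\'an problems for hypergraphs, and it appears in two other forms. First, $T(n)$ is the greatest number of triangles in a $C_4$-free graph on $n$ vertices. Second, except for small $n$, it is the greatest size of a triple system in which no four triples lie within eight vertices, a case of the problem of Brown, Erd\H{o}s and S\'os \cite{BES}. For degenerate problems even the order of magnitude is often unknown, and exact values for infinitely many $n$ are scarce.

The asymptotic behavior of $T(n)$ was found by Lazebnik and Verstra\"ete \cite{LV}, who also observed the connection with \cite{BES}. They showed that $T(n)=(\frac16+o(1))n^{3/2}$; see also Alon and Shikhelman \cite{AS} for the version with triangles. Their upper bound is
$$T(n)\leq \frac n6\sqrt{n-\frac34}+\frac n{12},$$
which is one third of Reiman's bound \cite{R} on the number $ex(n,C_4)$ of edges in a largest $C_4$-free graph. Their lower bound uses the polarity graph of \cite{B,ERS}, in the following way.

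Let $q$ be a prime power. The polarity graph has the $q^2+q+1$ points of $PG(2,q)$ as its vertices, and distinct points $x,y$ are adjacent when $x_1y_1+x_2y_2+x_3y_3=0$. A point orthogonal to itself is \emph{absolute}. There are $q+1$ absolute points, each of degree $q$, and all other points have degree $q+1$. Exactly one point is orthogonal to two given distinct points. Hence the graph is $C_4$-free, no edge joins two absolute points, and an edge lies in a triangle exactly when neither of its ends is absolute. The number of triangles is therefore
$$\frac13\left(\frac12q(q+1)^2-q(q+1)\right)=\binom{q+1}{3},$$
and they lie among the $q^2$ non-absolute points. If $q$ is even, every neighbor of the non-absolute point $(1,1,1)$ is absolute, so the triangles lie among $q^2-1$ points. In both cases the upper bound above exceeds $\binom{q+1}3$ by about $n/12$.

For edges, the corresponding gap has been closed at certain orders. F\"uredi \cite{F1,F2} proved that the polarity graph has $ex(q^2+q+1,C_4)$ edges for prime powers $q>13$. Firke, Kosek, Nash and Williford \cite{FKNW} determined $ex(q^2+q,C_4)$ when $q$ is a power of 2. More recently, He, Ma and Yang \cite{HMY} proved stability theorems, and Ma and Yang \cite{MY} improved Reiman's bound on ranges of $n$ around $q^2+q+1$. Bounds on edges cannot by themselves close the gap for triangles. Indeed, for odd $q$, take a point with two absolute neighbors, and delete it along with all its neighbors except a single non-absolute one. What remains has $q^2$ vertices and $3\binom{q+1}3+\frac{q-1}2$ edges.

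As far as we know, $T(n)$ has not been determined for any infinite set of $n$. The natural question is whether the systems of Lazebnik and Verstra\"ete are extremal. We show that all of them are.

\begin{theorem}\label{main}
Let $q\geq2$ be an integer. Put $n=q^2$ if $q$ is odd, and $n=q^2-1$ if $q$ is even. Then $T(n)\leq\binom{q+1}{3}$.
\end{theorem}

Thus $T(n)=\binom{q+1}3$ for every prime power $q$. Equality also holds for $q=6$, although there is no projective plane of that order. Balaban's bipartite cubic graph of girth ten on 70 vertices \cite{Ba} is the incidence graph of a system of girth five with 35 vertices and 35 triples, so $T(35)=35$.

The proof also determines the degrees in an extremal system.

\begin{theorem}\label{degrees}
Let $q\geq7$ be a prime power and let $n$ be as in Theorem \ref{main}. In an extremal system on $n$ vertices, the numbers of vertices lying in $\frac{q-1}2$, $\frac q2$ and $\frac{q+1}2$ triples are as follows:
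\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\frac{q-1}2$ triples & $\frac q2$ triples & $\frac{q+1}2$ triples\\ \hline
$q$ odd & $\frac12q(q+1)$ & $0$ & $\frac12q(q-1)$\\ \hline
$q$ even & $0$ & $q^2-1$ & $0$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

We do not decide whether every such system comes from a polarity, and we do not find $T(n)$ for general $n$.

Our plan is that of \cite{FKNW}, which builds on \cite{F1,F2}. One bounds the maximum degree by counting 2-paths that avoid a neighborhood, shows that vertices of large degree need neighbors of small degree, and sets these counts against a parity obstruction. The obstruction there is that a vertex of odd degree in a $C_4$-free graph meets an edge lying in no triangle. For us it means that odd degrees do not occur at all, and we exploit this by counting 2-paths with weighted endpoints. Two further ideas are borrowed. The use of integrality in Theorem \ref{odd} is a weighted form of the argument behind Johnson's bound for constant weight codes \cite{J}. Removing vertices of small degree, and weighting the remaining vertices by their deficiency, are devices used in \cite{MY}.

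We write $\Gamma(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $D$ for the sum of the degrees of the graph under discussion. For a real function $w$ on the vertices we put
$$|w|=\sum_v w(v),\qquad w^*(v)=\sum_{u\in\Gamma(v)}w(u).$$
A \emph{shadow} is a $C_4$-free graph in which every edge lies in a triangle. In a $C_4$-free graph, two vertices are the ends of at most one 2-path. If the graph has $m\geq1$ vertices and average degree $x$, convexity therefore gives Reiman's inequality
\begin{equation}\label{reiman}
x(x-1)\leq m-1 .
\end{equation}

We first restate the problem in terms of graphs and prove two counting lemmas. We then treat odd $q$ and even $q$ in turn.

\begin{lemma}\label{shadow}
The triangles of a $C_4$-free graph form a triple system of girth at least five. Conversely, every such system is the set of triangles of a shadow on the same vertices. In a shadow every degree is even, and the number of triangles is $D/6$.
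\end{lemma}

\begin{proof}
Two triangles with a common edge contain a $C_4$. So the triangles of a $C_4$-free graph are edge-disjoint, and they form no cycle of length 2. The vertices of a cycle of length 4 would span a $C_4$. The vertices of a cycle of length 3 would span a triangle sharing an edge with each of three distinct triangles, which is also impossible.

Given a system of girth at least five, join two vertices whenever they lie in a common triple. This triple is unique. If $xyz$ is a triangle, the triples through its three edges are not all distinct, so $\{x,y,z\}$ is a triple. Suppose that $wxyz$ is a $C_4$. The triples through its four edges are not all distinct, and no triple contains two disjoint edges, so we may assume that $\{w,x,y\}$ is a triple. Then $wzy$ is a triangle, and hence a second triple containing $w$ and $y$. This is a contradiction.

Finally, the triangles of a shadow partition its edges. So $v$ lies in exactly $d(v)/2$ triangles, and the last statement follows.
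\end{proof}

\begin{lemma}\label{maxdeg}
Let $q\geq2$ be an integer, and let $G$ be a $C_4$-free graph on $n\leq q^2$ vertices with a vertex of degree at least $2q$. Then
$$D\leq qn-\tfrac12(q-1)(q-3).$$
\end{lemma}

\begin{proof}
Let $v$ have degree $\Delta\geq2q$, and let $R$ be the set of the $m=n-1-\Delta$ vertices outside $\Gamma(v)\cup\{v\}$. Every vertex other than $v$ has at most one neighbor in $\Gamma(v)$. Hence at most $\Delta+\frac\Delta2+m$ edges fail to lie inside $R$.

If $m\geq1$, let $x$ be the average degree of the graph induced on $R$. Since $m\leq q^2-2q-1$, inequality (\ref{reiman}) gives $(x-\frac12)^2\leq m-\frac34<(q-1)^2$. So, whether or not $R$ is empty, the graph on $R$ has degree sum at most $m(q-\frac12)$. Using $m\leq n-1-2q$, we obtain
$$D\leq 3\Delta+2m+m\left(q-\tfrac12\right)=3(n-1)+m\left(q-\tfrac32\right)\leq qn+\tfrac32n-2q^2+2q-\tfrac32 .$$
The lemma follows on replacing $\frac32n$ by $\frac32q^2$.
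\end{proof}

\begin{lemma}\label{weighted}
If $w$ is a nonnegative function on the vertices of a $C_4$-free graph, then
$$\sum_u w^*(u)=\sum_v d(v)w(v)\qquad\mbox{and}\qquad \sum_u w^*(u)^2\leq |w|^2+\sum_v (d(v)-1)w(v)^2 .$$
\end{lemma}

\begin{proof}
The identity is a double count of edges. When $\sum_u w^*(u)^2$ is expanded, the term $w(v)^2$ appears $d(v)$ times. For an ordered pair $v\neq v'$, the term $w(v)w(v')$ appears once for each 2-path from $v$ to $v'$, and so at most once. The sum of $w(v)w(v')$ over all such pairs is $|w|^2-\sum_v w(v)^2$.
\end{proof}

These lemmas suffice when $q$ is odd. In that case no vertex of a shadow has degree $q$, so an average degree near $q$ forces a large total excess over $q-1$.

\begin{theorem}\label{odd}
Let $q\geq3$ be odd and let $G$ be a shadow on $q^2$ vertices. Then $D\leq q^3-q$. If $q\geq7$ and equality holds, then $\frac12q(q-1)$ vertices have degree $q+1$ and the others have degree $q-1$.
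\end{theorem}

\begin{proof}
Suppose first that some degree is at least $2q$. Lemma \ref{maxdeg} gives
$$D\leq q^3-q-\tfrac12(q^2-6q+3).$$
For $q\geq7$ this is less than $q^3-q$. For $q=3$ and $q=5$ it is at most $q^3-q+3$, which is enough because $D$ and $q^3-q$ are multiples of 6.

We may now assume that every degree is at most $2q-2$. Put
$$h(v)=\max\left\{0,\ \tfrac12(d(v)-q+1)\right\}.$$
This is an integer because $d(v)$ is even, and it is at most $\frac{q-1}2$. Clearly
\begin{equation}\label{Dh}
D\leq (q-1)q^2+2|h| .
\end{equation}

Let $w$ be any integer-valued function with $0\leq w\leq h$. Each $w^*(u)$ is an integer, and $\frac{q-1}2$ and $\frac{q+1}2$ are consecutive integers. Therefore
$$0\leq\left(w^*(u)-\frac{q-1}2\right)\left(w^*(u)-\frac{q+1}2\right)=w^*(u)^2-qw^*(u)+\frac{q^2-1}4 .$$
Summing over $u$ and applying Lemma \ref{weighted}, we get
\begin{equation}\label{johnson}
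0\leq |w|^2+\sum_v w(v)\big[(w(v)-q)d(v)-w(v)\big]+\frac{q^2(q^2-1)}4 .
\end{equation}
Consider a vertex with $w(v)=j\geq1$. We have $j<q/2$ and $d(v)\geq q-1+2j$, so its bracket is at most
\begin{equation}\label{bracket}
(j-q)(q-1+2j)-j=(2j-q)(j-1)-q^2\leq -q^2 ,
\end{equation}
and the last inequality is strict unless $j=1$. Substituting into (\ref{johnson}) gives
\begin{equation}\label{gap}
0\leq |w|^2-q^2|w|+\frac{q^2(q^2-1)}4=\left(|w|-\frac{q^2-q}2\right)\left(|w|-\frac{q^2+q}2\right).
\end{equation}

If $|h|>\frac12(q^2-q)$, we can choose $w$ with $|w|=\frac12(q^2-q)+1$. The right side of (\ref{gap}) is then $1-q<0$, a contradiction. Hence $|h|\leq\frac12(q^2-q)$, and (\ref{Dh}) gives $D\leq q^3-q$.

If $D=q^3-q$, then $|h|=\frac12(q^2-q)$ and (\ref{Dh}) is an equality, so no degree is less than $q-1$. Take $w=h$. The right side of (\ref{gap}) vanishes, so (\ref{bracket}) is an equality at every vertex with $h(v)\geq1$. Thus $h$ takes only the values 0 and 1, and the degrees are as claimed.
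\end{proof}

When $q$ is even, the extremal graph should be $q$-regular, and we must show that vertices of larger degree cost more than they contribute. For the next two lemmas, $q\geq6$ is even and $G$ is a shadow on $n$ vertices, where $1\leq n\leq q^2-1$. We define the \emph{surplus} and the \emph{deficiency} of a vertex by
$$g(v)=\max\{0,\ d(v)-q\},\qquad f(v)=\max\{0,\ q-d(v)\}.$$
Both are even, at most one of them is nonzero, and $D=qn+|g|-|f|$.

\begin{lemma}\label{local}
Every vertex $v$ with $g(v)>0$ satisfies
\begin{equation}\label{loc}
f^*(v)-g^*(v)\geq (g(v)-1)(q-1)+1 .
\end{equation}
Moreover, suppose that $|g|>0$ and $|g|\geq|f|$, and that every deficiency is at most $K$, where $\frac q2\leq K\leq q$. Then $|g|\geq K(q-K)$.
\end{lemma}

\begin{proof}
The 2-paths starting at $v$ have distinct other ends. Hence
$$q^2-2\geq n-1\geq\sum_{u\in\Gamma(v)}(d(u)-1)=(q+g(v))(q-1)+g^*(v)-f^*(v),$$
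which rearranges to (\ref{loc}). Since $g(v)\geq2$, it follows that
$$f^*(v)\geq \tfrac12qg(v)+(g(v)-2)\left(\tfrac q2-1\right)\geq \tfrac12qg(v).$$

For any vertex $v$, let $P(v)$ be the sum of $f(u)f(u')$ over ordered pairs of distinct neighbors $u,u'$ of $v$. We claim that
\begin{equation}\label{pairs}
P(v)\geq K(q-K)\,g(v).
\end{equation}
This is trivial if $g(v)=0$. If $g(v)\geq4$, then $f^*(v)\geq2q$, and so
$$P(v)=f^*(v)^2-\sum_{u\in\Gamma(v)}f(u)^2\geq f^*(v)(f^*(v)-K)\geq\tfrac12q^2g(v)\geq K(q-K)g(v).$$
If $g(v)=2$, then $f^*(v)\geq q$. Lower the numbers $f(u)$, $u\in\Gamma(v)$, keeping them nonnegative, until their sum is exactly $q$. This does not increase $P(v)$. Let $y\leq K$ be the largest of the new numbers. The sum of their squares is at most $qy\leq q^2/2$ if $y\leq q/2$, and at most $y^2+(q-y)^2$ otherwise. In both cases it is at most $K^2+(q-K)^2$. Therefore
$$P(v)\geq q^2-K^2-(q-K)^2=2K(q-K),$$
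and (\ref{pairs}) is proved.

Two vertices have at most one common neighbor, so $\sum_vP(v)\leq|f|^2\leq|g|^2$. Summing (\ref{pairs}) over $v$ and dividing by $|g|$ completes the proof.
\end{proof}

Thus the total surplus, if it is positive and is not outweighed by the deficiency, has to be large. We now show that in this situation $g^*$ is too nearly constant for (\ref{loc}) to hold.

\begin{lemma}\label{regular}
If $D\geq qn$ and every degree is greater than $q/3$, then $G$ is $q$-regular.
\end{lemma}

\begin{proof}
We have $|g|\geq|f|$. Suppose that $G$ is not $q$-regular, so that $|g|>0$. By Lemma \ref{maxdeg}, every surplus is less than $q$. Every deficiency is at most $L$, the largest even integer less than $2q/3$.

Put $\gamma=|g|/q$. Lemma \ref{local} with $K=2q/3$ gives $\gamma\geq2q/9$. For $q=8$ and $q=10$ we may take $K=L$ instead, which gives $\gamma\geq2$ and $\gamma\geq12/5$ respectively.

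We apply Lemma \ref{weighted} to $g$. Since $d(v)=q+g(v)$ wherever $g(v)>0$, and $n\gamma^2\leq|g|^2$, we obtain
\begin{align}
\sum_u(g^*(u)-\gamma)^2&\leq |g|^2+\sum_v(q-1+g(v))g(v)^2-2\gamma\Big(q|g|+\sum_vg(v)^2\Big)+n\gamma^2\nonumber\\
&\leq\sum_vg(v)^2\big(q-1+g(v)-2\gamma\big).\label{var}
\end{align}
We also have
\begin{equation}\label{spread}
\sum_u(f(u)-g(u))^2\leq L|f|+\sum_vg(v)^2\leq\sum_vg(v)\big(L+g(v)\big).
\end{equation}

Now multiply (\ref{loc}) by $g(v)$ and sum over $v$. Using in turn the symmetry of adjacency, the inequality $|f|\leq|g|$, and the inequality $ab\leq\frac38a^2+\frac23b^2$, we find that
\begin{align*}
\sum_vg(v)\big[(g(v)-1)(q-1)+1\big]&\leq\sum_vg(v)\big(f^*(v)-g^*(v)\big)\\
&=\sum_ug^*(u)\big(f(u)-g(u)\big)\\
&\leq\sum_u\big(g^*(u)-\gamma\big)\big(f(u)-g(u)\big)\\
&\leq\frac38\sum_u(g^*(u)-\gamma)^2+\frac23\sum_u(f(u)-g(u))^2 .
\end{align*}
Together with (\ref{var}) and (\ref{spread}), this shows that
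\begin{equation}\label{phi}
\sum_vg(v)\,\varphi(g(v))\leq0,\qquad\mbox{where}\quad \varphi(x)=(x-1)(q-1)+1-\frac38x(q-1+x-2\gamma)-\frac23(L+x).
\end{equation}

Every nonzero surplus lies between 2 and $q$, and $\varphi$ is concave. So (\ref{phi}) is contradicted once we show that $\varphi(q)>0$ and $\varphi(2)>0$. From $\gamma\geq2q/9$ and $L\leq2q/3$ we get
$$72\,\varphi(q)\geq30q^2-197q+144,$$
which is positive for $q\geq6$. Next,
$$12\,\varphi(2)=3q+18\gamma-8L-25 .$$
For $q\geq16$ this is at least $\frac53(q-15)>0$. The remaining values of $q$ are covered by the following table:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$q$ & $6$ & $8$ & $10$ & $12$ & $14$\\ \hline
$L$ & $2$ & $4$ & $6$ & $6$ & $8$\\ \hline
lower bound on $\gamma$ & $4/3$ & $2$ & $12/5$ & $8/3$ & $28/9$\\ \hline
lower bound on $12\,\varphi(2)$ & $1$ & $3$ & $1/5$ & $11$ & $9$\\ \hline
\end{tabular}
\end{center}
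In every case $\varphi(2)>0$, and the lemma follows.
\end{proof}

It remains to remove the hypothesis on the minimum degree. This is the reason for allowing every $n$ below $q^2$.

\begin{theorem}\label{even}
Let $q\geq6$ be even and let $G$ be a shadow on $n$ vertices, where $1\leq n\leq q^2-1$. Then $D\leq qn$. If equality holds and $q$ is not divisible by 3, then $G$ is $q$-regular.
\end{theorem}

\begin{proof}
For a vertex $v$, let $G_v$ be obtained by deleting $v$ and all edges of the $d(v)/2$ triangles through $v$. The triangles of $G$ are edge-disjoint, so $G_v$ is again a shadow. It has $n-1$ vertices and degree sum $D-3d(v)$.

Suppose that $D>qn$, and choose such a $G$ with $n$ as small as possible. If some vertex has $d(v)\leq q/3$, then $G_v$ is a smaller counterexample. Otherwise Lemma \ref{regular} shows that $G$ is $q$-regular, contrary to $D>qn$. This proves the inequality.

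Now let $D=qn$, with $q$ not divisible by 3. A vertex with $d(v)\leq q/3$ would have $3d(v)<q$, and $G_v$ would violate the inequality just proved. So Lemma \ref{regular} applies.
\end{proof}

In particular $T(n)\leq qn/6$ for even $q\geq6$ and all $n<q^2$. This is smaller than the bound of \cite{LV} throughout the range $q^2-q+1<n<q^2$.

We can now prove the results stated at the outset.

\medskip
\noindent\textsc{Proof of Theorems \ref{main} and \ref{degrees}.}
By Lemma \ref{shadow}, $6T(n)$ is the greatest degree sum of a shadow on $n$ vertices. Also $6\binom{q+1}3=q^3-q=q(q^2-1)$. So Theorem \ref{main} follows from Theorem \ref{odd} for odd $q$, and from Theorem \ref{even} for even $q\geq6$. For $q=2$ there are three vertices and at most one triple. For $q=4$, a shadow with 15 vertices and at least 11 triangles would have average degree $x\geq22/5$. Then $x(x-1)>14$, contrary to (\ref{reiman}).

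If $q\geq7$ is a prime power, the polarity graph shows that an extremal system has exactly $\binom{q+1}3$ triples. A vertex of degree $d$ in its shadow lies in $d/2$ triples, and a power of 2 is not divisible by 3. Theorem \ref{degrees} therefore follows from the cases of equality in Theorems \ref{odd} and \ref{even}. \hfill$\Box$
\medskip

We finish with the consequence for the problem of Brown, Erd\H{o}s and S\'os. The link with girth five is from \cite{LV}, and we include the argument because we need it without an error term.

\begin{corollary}
Let $q\geq3$ be a prime power and let $n$ be as in Theorem \ref{main}. The greatest size of a triple system on $n$ vertices in which no four triples lie within eight vertices is $\binom{q+1}3$.
\end{corollary}

\begin{proof}
Four triples of a system of girth at least five contain no cycle, so they cover at least nine vertices. This gives the lower bound.

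Conversely, take a system with no four triples within eight vertices, and call a connected component \emph{short} if it contains a cycle of length $k\leq4$. The $k$ triples of such a cycle cover at most $2k$ vertices, and each further triple meeting those already chosen adds at most two. Hence a short component has at most three triples. If some short component has three triples on at most five vertices, the system has no other triple, and we are done. Otherwise the short components have $b$ vertices in all, for some $b$, and at most $\lfloor b/2\rfloor$ triples.

If $b=n$, there are at most $\lfloor n/2\rfloor\leq\binom{q+1}3$ triples. If $b<n$, choose a vertex $x$ outside the short components, and choose $\lfloor b/2\rfloor$ disjoint pairs from their vertices. Replace the triples of the short components by the triples formed from $x$ and these pairs. The new system has girth at least five and is no smaller than the old one, so Theorem \ref{main} applies.
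\end{proof}

\end{document}
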